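# Bipartite Contraction: a single-exponential algorithm and no polynomial kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bipartite Contraction asks whether a graph can be made bipartite by contracting at most $k$ edges. Guillemot and Marx (2013) solved it in time $2^{O(k^2)}nm$ and asked whether $2^{O(k)}n^{O(1)}$ is possible. We show that it is. Our algorithm takes randomized time $2^{O(k)}(n+m)$, or deterministic time $2^{O(k)}(n+m)^{1+o(1)}$. We also show that the problem has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$. This answers a question of Heggernes, van 't Hof, Lokshtanov and Paul (2011).

## 1. Introduction

In **Bipartite Contraction** we are given a simple graph $G$, with $n$ vertices and $m$ edges, and an integer $k$. We must decide whether at most $k$ edge contractions make $G$ bipartite. This is the contraction counterpart of Odd Cycle Transversal and Edge Bipartization. Both of those problems have single-exponential algorithms [RSV04, GGHNW06] and randomized polynomial kernels [KW14].

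### Previous results

Heggernes, van 't Hof, Lokshtanov and Paul [HHLP13] proved that Bipartite Contraction is fixed-parameter tractable, with double-exponential dependence on $k$. Marx, O'Sullivan and Razgon [MOR13] gave another proof by treewidth reduction. To our knowledge, the best dependence on $k$ is due to Guillemot and Marx [GM13]: randomized time $2^{O(k^2)}nm$ and deterministic time $2^{O(k^2)}n^{O(1)}$.

Their paper ends with two questions. Is there a $2^{O(k)}n^{O(1)}$ algorithm? And, as asked in [HHLP13], is there a polynomial kernel?

Guillemot and Marx reduce the problem to a cut problem. The *rank* $\operatorname{rk}(F)$ of an edge set $F$ is the size of a largest forest contained in $F$. Write $\delta(A)$ for the set of edges with exactly one end in $A$.

> **Rank-Cut.** Given $G$, disjoint sets $X,Y\subseteq V(G)$ and an integer $k$, find a set $A$ with $X\subseteq A\subseteq V(G)\setminus Y$ and $\operatorname{rk}(\delta(A))\le k$, if one exists.

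A cut of rank $k$ can have $\Theta(k^2)$ edges. Hence tools parameterized by the number of cut edges, such as undirected flow augmentation [KKPW21] or Kumabe's recent single-exponential decomposition [Kum26], do not directly improve on $2^{O(k^2)}$.

### New results

We answer both questions.

**Theorem 1.** Bipartite Contraction and Rank-Cut can be solved

- (a) in time $2^{O(k)}(n+m)$ by a randomized algorithm that returns only correct solutions and, if a solution exists, finds one with probability at least $1/2$;
- (b) deterministically in time $2^{O(k)}(n+m)^{1+o(1)}$.

**Theorem 2.** Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, Bipartite Contraction parameterized by $k$ has no polynomial kernel and no polynomial compression. This holds even for graphs that become bipartite when one vertex is deleted.

### The approach

We start from the *compatible colourings* that Krithika, Misra and Tale [KMT23] use for Cactus Contraction, building on [HHLLP14]. Fix an unknown solution, and call its contracted vertex sets *witness sets*. They show that a random colouring needs to be correct on only $O(k)$ vertices to put the witness sets into separate pieces of the graph. The pieces can then be optimized separately.

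Their $O(k)$ bound uses the sparsity of a cactus. With a bipartite target there is no such sparsity, so we build a compatible partition in rounds, as in Borůvka's algorithm.

In each round, a maximum flow in an auxiliary hypergraph either solves the instance or points along a constant fraction of the connections still missing inside the witness sets. Selecting these pointers requires knowing where the flow paths cross the unknown cut. Our main tool, Lemma 5, predicts the crossings of $q$ paths from $O(q)$ correctly guessed bits. The number of bits needed decays exponentially over the rounds and sums to $O(k)$.

We take from [GM13] the reduction to Rank-Cut and the idea of finishing with a minimum cut once the witness sets have been isolated.

## 2. Preliminaries

Logarithms are binary unless a base is shown, $[q]=\{1,\dots,q\}$, and $\oplus$ is addition modulo 2. We assume $1\le k\le n$, since the other cases are trivial.

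### 2.1 Reduction to Rank-Cut

The *cost* of a map $c:V(G)\to\{0,1\}$ is the rank of its set of monochromatic edges. As observed in [HHLP13], $(G,k)$ is a yes-instance of Bipartite Contraction if and only if some $c$ has cost at most $k$.

Indeed, contracting a spanning forest of the monochromatic edges leaves a properly 2-coloured graph. Conversely, if $G/F$ is bipartite, lift a proper 2-colouring of it to $G$. Each monochromatic edge has both ends in one component of $F$, so the cost is at most $|F|$.

The next lemma is essentially from [GM13].

**Lemma 3.** In deterministic time $2^{O(k)}(n+m)$, Bipartite Contraction reduces to the disjunction of at most $2^k$ instances of Rank-Cut. Each has size $O(n+m)$ and parameter at most $2k$.

*Proof.* Suppose some $c$ has cost at most $k$. Deleting all but one vertex of each monochromatic component removes at most $k$ vertices and leaves a bipartite graph.

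A set $R$ of at most $k$ vertices with $G-R$ bipartite can be found, if one exists, in deterministic time $4^kk^{O(1)}(n+m)$ [IOY14, RS17]. If there is none, reject. Otherwise fix a proper 2-colouring $c_0$ of $G-R$.

For each $\varphi:R\to\{0,1\}$, build $G_\varphi$ from $G-R$ as follows.

- For each $z\in R$, add vertices $z^0,z^1$ and the edge $z^0z^1$. These edges form a matching $M$.
- For each edge $zv$ with $z\in R$ and $v\notin R$, add $z^iv$, where $i=1\oplus\varphi(z)\oplus c_0(v)$.
- For each edge $yz$ inside $R$, with its ends ordered arbitrarily, add $y^0z^1$ if $\varphi(y)=\varphi(z)$, and $y^0z^0$ otherwise.

Let $X=\{z^0:z\in R\}$ and $Y=\{z^1:z\in R\}$. The extensions $c$ of $\varphi$ correspond bijectively to the sets $A$ with $X\subseteq A\subseteq V(G_\varphi)\setminus Y$: put $v\notin R$ in $A$ exactly when $c(v)=c_0(v)$.

Under this correspondence, $\delta(A)$ consists of $M$ and the copies of the monochromatic edges of $c$. Contracting $M$ gives back $G$, so $\operatorname{rk}(\delta(A))=|R|+\operatorname{cost}(c)$. Use the parameter $k+|R|$. ∎

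It remains to prove Theorem 1 for Rank-Cut.

### 2.2 Guesses

A *guess* is a table of bits supplied to the algorithm. Suppose we want a certain outcome from the step that reads the table. We say that the guess **costs at most $b$** if we can prescribe at most $b$ entries so that this outcome occurs *whatever the other entries are*. The prescription may depend on the unknown solution and on all earlier guesses.

A uniformly random table then gives the outcome with probability at least $2^{-b}$. For derandomization we use the following theorem.

**Universal sets [NSS95].** For $b\le N$, one can construct in time $2^bb^{O(\log b)}N\log N$ a family of $2^bb^{O(\log b)}\log N$ strings in $\{0,1\}^N$ such that every assignment to at most $b$ positions is matched by some member.

We write a positive integer $s$ in Elias's prefix-free code: $\lfloor\log s\rfloor$ zeros followed by the binary expansion of $s$. This takes $2\lfloor\log s\rfloor+1$ bits. If a row of a table ends before an integer has been decoded, we use the value 1.

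### 2.3 Flows in hypergraphs

Our hypergraphs have nonnegative integer capacities, and distinct hyperedges may have the same node set. A node set *splits* a hyperedge if it contains some but not all of its nodes. The *capacity* of a node set is the total capacity of the hyperedges that it splits.

A *path* is a sequence $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ with distinct nodes and $v_{i-1},v_i\in e_i$. Its $i$-th *step* enters $v_i$ through $e_i$.

**Lemma 4.** Let $H$ be a hypergraph of size $h$ with disjoint node sets $\hat X,\hat Y$. In time $k^{O(1)}h$ we can find one of the following:

1. a node set of capacity at most $k$ that contains $\hat X$ and avoids $\hat Y$;
2. $k+1$ paths from $\hat X$ to $\hat Y$ that together use each hyperedge at most as often as its capacity, and a linear order of the nodes in which all these paths are increasing.

*Proof.* Use Lawler's network [Law73]. Each hyperedge $e$ gives an arc $e^-\to e^+$ with the capacity of $e$, and infinite arcs $v\to e^-$ and $e^+\to v$ for all $v\in e$. Join a source to $\hat X$, and $\hat Y$ to a sink, by infinite arcs. Perform up to $k+1$ unit augmentations.

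If the maximum flow is at most $k$, take the nodes on the source side of a minimum cut. For every hyperedge $e$ that they split, the arc $e^-\to e^+$ is in that cut. This gives outcome 1.

Otherwise we have an integral flow of value $k+1$ whose total amount over all arcs is $O(kh)$. Cancel its directed cycles by depth-first search, decompose it into paths, and order its support topologically. This gives outcome 2. ∎

## 3. Predicting where paths cross an unknown cut

Let $U$ be a finite linearly ordered set, and let $P_1,\dots,P_q$ be increasing sequences in $U$. For $v\in U$, put
$$S_v=\{i\in[q]:v\in P_i\}.$$
Let $U=A\sqcup B$ be an *unknown* partition such that, on each $P_i$, all elements of $A$ precede all elements of $B$. Put
$$C_v=\{i\in[q]: v\text{ is the first element of }P_i\text{ that lies in }B\}.$$

We want to predict $C_v$ wherever it is nonempty. Guessing each such subset of $S_v$ separately can take $\Theta(q\log q)$ bits in total. The next lemma removes the logarithm.

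**Lemma 5 (Prediction).** There is a procedure that is given only $U$ and $P_1,\dots,P_q$, makes two guesses, and outputs sets $Z_v\subseteq S_v$ for all $v\in U$. Its running time and table sizes are $q^{O(1)}|U|$. For every partition $(A,B)$ as above, guesses of cost at most $4q$ and $8q$ ensure that
$$Z_v=C_v\quad\text{whenever }C_v\ne\emptyset .$$

*Proof.* Scan $U$ in increasing order. At an element $v$ with $S_v=\{i_1<\dots<i_d\}$, list the pairs
$$\{i_1,i_2\},\ \{i_1,i_3\},\ \dots,\ \{i_1,i_d\}.$$
We call the entries of the resulting list *meetings*. There are at most $q|U|$ of them.

For the analysis, call a meeting *real* if it takes place at an element of $B$. Maintain a partition $\Pi$ of $[q]$, initially into singletons. Each real meeting merges the classes of its two indices, if they are distinct. We will use the following fact.

> (∗) Until the scan reaches the first element of $P_i$ in $B$, the index $i$ takes part in no real meeting, so $\{i\}$ is a class of $\Pi$.

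The procedure does not know $\Pi$. It maintains a *laminar* family $\mathcal L$ of nonempty subsets of $[q]$, meaning that any two members are nested or disjoint. The family always contains the singletons, and initially nothing else. By laminarity it has fewer than $2q$ members.

**The first guess.** The table has one row for each meeting. The first bit of the row names the two indices as $h$ and $l$. The following bits encode an integer $s$.

Let $L$ be the member of $\mathcal L$ of size $s$ that contains $l$ but not $h$. There is at most one, because the members containing $l$ form a chain. If there is none, let $L=\{l\}$. Replace $\mathcal L$ by the family consisting of

- all singletons;
- all $K\in\mathcal L$ that contain both or neither of $h,l$;
- all sets $K\cup L$, where $K\in\mathcal L$ contains $h$ but not $l$.

*The new family is laminar.* The sets of the third kind form a chain. So it suffices to compare such a set $K\cup L$ with a set $K'$ of the second kind. If $K'$ contains both $h$ and $l$, laminarity of $\mathcal L$ gives $K\subseteq K'$ and $L\subseteq K'$. If $K'$ contains neither, then it cannot contain $K$ or $L$. Hence it lies inside one of them or is disjoint from both.

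*We can keep $\Pi\subseteq\mathcal L$ at all times.* Suppose this holds before a meeting. There are three cases.

1. The meeting is not real. By (∗), both indices form singleton classes. Every other class contains neither index, so all classes survive.
2. The meeting is real and its indices lie in one class. Every class contains both indices or neither, so all classes survive.
3. The meeting is real and merges two classes. Prescribe its row so that $l$ lies in the smaller class, breaking ties arbitrarily, and $s$ is the size of that class. Then $L$ is that class, and the merged class is a set of the third kind. All other classes survive.

The first two cases need no prescription. In the third, the prescription depends only on $\Pi$, and not on $\mathcal L$ or the other rows. It uses $2(1+\lfloor\log s\rfloor)$ bits.

To bound the total, fix $\tau\ge1$ and count the merges in which both classes have size at least $\tau$. A class of size less than $\tau$ was formed without such merges. By induction, a class of size $a\ge\tau$ was formed with at most $a/\tau-1$ of them. So there are at most $q/\tau$ in total. Therefore
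$$\sum_{\text{merges}}2(1+\lfloor\log s\rfloor)
=2\sum_{t\ge0}\#\{\text{merges with }s\ge2^t\}\le 2\sum_{t\ge0}\frac q{2^t}=4q .$$

**The second guess.** Fix any first table that obeys the prescription. This fixes $\mathcal L$ at all times. Let $\mathcal L_v$ and $\Pi_v$ be the values of $\mathcal L$ and $\Pi$ just before the meetings at $v$.

If $S_v=\emptyset$, output $Z_v=\emptyset$. Otherwise consider $S_v$ together with the distinct nonempty sets $K\cap S_v$ for $K\in\mathcal L_v$. Under inclusion they form a tree with root $S_v$. Its leaves are the singletons of $S_v$, and each other set is partitioned by its at least two children.

The second table has one row for each $v$. Traverse the tree depth-first from the root, in a fixed order. At each visited set, read two bits meaning *take*, *skip* or *descend*. The children are visited only after *descend*. An inapplicable instruction means *skip*. Output the union $Z_v$ of the sets taken.

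Suppose $C_v\ne\emptyset$, and let $d_v$ classes of $\Pi_v$ meet $S_v$. Their intersections with $S_v$, which we call *traces*, partition $S_v$. All traces occur in the tree, because $\Pi_v\subseteq\mathcal L_v$. By (∗), $C_v$ is a union of singleton traces.

Prescribe *descend* at the proper ancestors of traces, *take* at the traces inside $C_v$, and *skip* at the other traces. Then $Z_v=C_v$. The visited subtree has the $d_v$ traces as its leaves, so it has at most $2d_v-1$ sets. We have prescribed at most $4d_v$ bits.

Since $v\in B$, the meetings at $v$ perform $d_v-1$ merges of $\Pi$. There are fewer than $q$ merges overall, and at most $q$ elements have $C_v\ne\emptyset$. Hence the sum of $d_v$ over these elements is at most $2q$. The second guess costs at most $8q$. ∎

## 4. Compatible partitions

Let $(G,X,Y,k)$ be an instance of Rank-Cut. The algorithm maintains a *state*. This consists of a red–blue colouring of $V(G)$ and a partition of $V(G)$ into *parts*, each inducing a connected subgraph.

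### 4.1 The hypergraph and digraph of a state

The red vertices of a part, if there are any, form a *red node*. Blue nodes are defined in the same way. So each part consists of one or two nodes. Two distinct nodes are *adjacent* if an edge of $G$ joins them.

The hypergraph $H$ on the nodes has two kinds of hyperedges.

- For each part $T$, the **body** of $T$ consists of the nodes of $T$ and all nodes adjacent to them. Its capacity is $|T|-1$.
- For each node $u$, the **port** of $u$ consists of $u$ and all nodes of other parts that are adjacent to $u$. Its capacity is 1, and its colour is that of $u$.

The size of $H$ is $O(n+m)$.

The digraph $D$ has the parts as its vertices. For distinct parts $T,T'$, it has an arc $T\to T'$ if a red vertex of $T$ is adjacent to a blue vertex of $T'$.

**Lemma 6.** In any state, if $A'\subseteq V(G)$ is the union of a node set of capacity $\kappa$, then $\operatorname{rk}(\delta(A'))\le\kappa$.

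*Proof.* Let $\mathcal T$ be the set of parts that contain an end of an edge of $\delta(A')$. The body of each such part is split. Let $p$ be the number of parts joined to another part by an edge of $\delta(A')$. Each of these has a split port. Hence
$$\kappa\ge\sum_{T\in\mathcal T}(|T|-1)+p .$$

Add to $\delta(A')$ a spanning tree of each $T\in\mathcal T$, and contract these trees. The remaining non-loop edges touch $p$ vertices, so their rank is at most $p$. Thus $\operatorname{rk}(\delta(A'))$ is at most the right-hand side. ∎

### 4.2 Compatibility

For the analysis, fix a solution $A$ and let $B=V(G)\setminus A$. The edges of $\delta(A)$ are the *cut edges*, and their ends are the *touched* vertices. There are at most $2k$ touched vertices. The *witness sets* are the vertex sets of the components of the graph formed by the cut edges.

A state is **compatible** if the following hold.

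1. Touched vertices in $A$ are red, and touched vertices in $B$ are blue.
2. Every part either lies inside one witness set or contains no touched vertex. We call it *active* in the first case and *inactive* in the second.

In a compatible state, an active part has its red node in $A$ and its blue node in $B$. An inactive part is connected and meets no cut edge, so it lies on one side of the cut, together with all its neighbours in $G$.

Thus every node lies in $A$ or in $B$, and we also regard $A$ and $B$ as node sets. The body and ports of an inactive part are not split by $A$.

Define
$$W=\sum_{T\text{ active}}(|T|-1),\qquad r=\#\{\text{active parts}\}-\#\{\text{witness sets}\}.$$
We call $r\ge0$ the **deficit**. The active parts partition the touched vertices, so
$$W+r=\operatorname{rk}(\delta(A))\le k. \tag{1}$$

**Lemma 7.** In a compatible state, each strongly connected component of $D$ consists either of inactive parts or of active parts from a single witness set. Merging each component into one part preserves compatibility, does not increase $r$, and makes $D$ acyclic.

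*Proof.* Give a part level 0 if it is inactive and in $B$, level 1 if it is active, and level 2 if it is inactive and in $A$. Consider an arc $T\to T'$ given by an edge from a red vertex $x\in T$ to a blue vertex $y\in T'$.

- If $xy$ is a cut edge, both parts are active and lie in the same witness set.
- If $x,y\in A$, the blue vertex $y$ is untouched, so $T'$ has level 2.
- If $x,y\in B$, the red vertex $x$ is untouched, so $T$ has level 0.

So levels never decrease along arcs, and an arc between active parts stays within one witness set. This proves the first assertion. The others follow, since the merged parts are connected and the new digraph is the condensation of $D$. ∎

**Lemma 8.** If the state is compatible and $D$ is acyclic, then $A$ splits bodies of total capacity at most $W$, and at most $2r$ ports.

*Proof.* Only bodies and ports of active parts can be split. This gives the bound for bodies.

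Consider a witness set made of $a$ parts, and the subdigraph of $D$ induced on them. If the red port of one of these parts $T$ is split, then a cut edge joins a red vertex of $T$ to a blue vertex of another part. So $T$ has an outgoing arc in the subdigraph. Likewise, a split blue port gives an incoming arc.

The subdigraph is acyclic, so it has a sink and a source. Hence at most $a-1$ red ports and at most $a-1$ blue ports are split. Summing over the witness sets gives $2r$. ∎

A step of a path in $H$ *crosses* if it goes from $A$ to $B$ or from $B$ to $A$.

**Lemma 9.** Suppose the state is compatible and $D$ is acyclic. Suppose also that $H$ has $k+1$ paths from $A$ to $B$ that together respect the capacities. Then $r\ge1$. Moreover, for one of the two colours, at least $\lceil r/4\rceil$ of the paths cross exactly once and do so through a port of that colour.

*Proof.* Each crossing step, in either direction, uses one unit of capacity of a split hyperedge. By Lemma 8, there are at most $W+2r$ crossing steps. In particular $k+1\le W+2r$, and (1) gives $r\ge1$.

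Each path crosses an odd number of times. If $g$ paths cross exactly once, then
$$g+3(k+1-g)\le W+2r .$$
By (1),
$$2g\ge3(W+r)-(W+2r)=2W+r .$$
At most $W$ of these $g$ paths cross through a body. So at least $r/2$ cross through a port, and at least half of those use ports of the same colour. ∎

## 5. The algorithm

Put $\rho_j=(3/4)^jk$ and $J=\lfloor\log_{4/3}k\rfloor+1$, so that $\rho_J<1$.

A part may be marked *frozen*. This avoids paying again for witness sets that are already complete. A part created by merging two or more parts is unfrozen.

**Initialization.** Guess a colour for each vertex. Make every vertex an unfrozen singleton part.

**Round $j$, for $j=0,1,\dots,J$.**

1. Merge each strongly connected component of $D$ into one part.
2. Guess one bit for each unfrozen part, and freeze the part if the bit is 1.
3. Build $H$. Let $\hat X$ and $\hat Y$ be the sets of nodes meeting $X$ and $Y$. Fail if they intersect. Otherwise apply Lemma 4. In outcome 1, return the union of the node set found. In outcome 2, continue with the $k+1$ paths and the linear order.
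4. Guess a colour and a nonempty subfamily $P_1,\dots,P_q$ of the paths. The subfamily is encoded by $q$, followed by the successive gaps between the chosen indices in $[k+1]$, starting from 0. Fail if the encoding is invalid. If the colour is blue, reverse the paths and the order.
5. Apply Lemma 5 to the node sequences of $P_1,\dots,P_q$, obtaining sets $Z_v$.
6. For each node of an unfrozen part, guess two bits saying whether it is a *tail* and whether it is a *head*. Call a pair $(u,v)$ of distinct nodes a *link* if $u$ is a tail, $v$ is a head, and some $P_i$ with $i\in Z_v$ enters $v$ through the port of $u$. For all links $(u,v)$ simultaneously, merge the part of $u$ with the part of $v$.

Fail if no round returns a set.

The two nodes of a link are adjacent, so parts stay connected whatever is guessed. By Lemma 6, **every returned set is a solution**. One run takes time $k^{O(1)}(n+m)$ and makes $O(\log k)$ guesses. Each table has at most $k^{O(1)}n$ entries.

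**Lemma 10.** Suppose a solution exists. There are prescriptions that force the algorithm to return a solution, such that the initial guess costs at most $2k$ and each guess in round $j$ costs $O((j+1)\rho_j)$.

*Proof.* Fix a solution $A$. We maintain the following invariant at the start of round $j$.

> The state is compatible and its deficit is at most $\rho_j$. Every frozen active part is a whole witness set. At most $3\rho_j$ active parts are unfrozen.

Prescribing the colours of the at most $2k$ touched vertices establishes the invariant for $j=0$, by (1). Now assume it holds at the start of round $j$.

*Step 1.* By Lemma 7, the state stays compatible and $D$ becomes acyclic. A frozen active part is a whole witness set, so it is alone in its strongly connected component and is unchanged. The number of unfrozen active parts does not increase. Let $r\le\rho_j$ be the deficit after this step.

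*Step 2.* Prescribe the bits of the unfrozen active parts so that exactly those which are whole witness sets become frozen. This costs at most $3\rho_j$.

The active parts that remain unfrozen lie in witness sets with $a\ge2$ parts. Since $a\le2(a-1)$, there are at most $2r$ of them.

*Step 3.* Compatibility gives $\hat X\subseteq A$ and $\hat Y\subseteq B$, so this step does not fail. If it returns a set, we are done. Otherwise Lemma 9 applies and $r\ge1$. As $\rho_J<1$, this cannot happen in round $J$.

*Step 4.* Prescribe the colour given by Lemma 9 and exactly $q=\lceil r/4\rceil$ of the corresponding paths. Note that $1\le q\le r\le\rho_j$.

The gaps sum to at most $k+1$. By concavity of the logarithm, the encoding has length
$$O(q)+2q\log\frac{k+1}{q}
=O\!\left(\rho_j\log\frac{e(k+1)}{\rho_j}\right)=O((j+1)\rho_j).$$
Here we used that $x\log(e(k+1)/x)$ is increasing for $0<x\le k+1$.

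We describe the remaining steps for the colour red. The blue case is the same after exchanging $A$ with $B$, exchanging the colours, and reversing the arcs of $D$.

*Step 5.* Each $P_i$ starts in $A$ and crosses exactly once, so Lemma 5 applies. With guesses of cost at most $4q$ and $8q$, we obtain $Z_v=C_v$ whenever $C_v\ne\emptyset$.

*Step 6.* Let the crossing step of $P_i$ enter $v_i\in B$ through the port of the red node $u_i$. This port is split, so the part of $u_i$ is active and $u_i\in A$. Thus $v_i\neq u_i$, and $v_i$ is adjacent to $u_i$ and lies in another part.

An edge between these two nodes is a cut edge. So their parts are distinct active parts of one witness set, and both are unfrozen. Also $v_i$ is blue, so $D$ has an arc from the part of $u_i$ to the part of $v_i$.

Prescribe the bits of all nodes in unfrozen active parts. Among these nodes, let the tails be exactly $u_1,\dots,u_q$ and the heads exactly $v_1,\dots,v_q$. This costs at most $8r$.

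We claim that the links involving an active part are exactly the pairs $(u_i,v_i)$. Each such pair is a link, because $i\in C_{v_i}=Z_{v_i}$. Conversely, let $(u,v)$ be a link given by a step of $P_i$.

- If $u$ is in an active part, then $u=u_{i'}$ for some $i'$. Its port has capacity 1 and is used by the crossing step of $P_{i'}$. So the given step is that step, and $(u,v)=(u_{i'},v_{i'})$.
- If $v$ is in an active part, then $v$ is one of the prescribed heads. So $C_v\ne\emptyset$ and $i\in Z_v=C_v$. The given step is therefore the crossing step of $P_i$, and $(u,v)=(u_i,v_i)$.

This proves the claim. Every other link joins two inactive parts, so the merges preserve compatibility.

Each part has at most one red port, and that port has capacity 1. Hence $u_1,\dots,u_q$ lie in distinct parts. The pairs $(u_i,v_i)$ therefore give $q$ arcs of $D$ with distinct initial vertices. These arcs form a forest when directions are ignored: since all out-degrees are at most one, any cycle among them would be a directed cycle of $D$.

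So the number of active parts falls by exactly $q$. The new deficit is $r-q\le3r/4\le\rho_{j+1}$. Frozen parts are unchanged, and at most $2r\le2\rho_j\le3\rho_{j+1}$ active parts are unfrozen. The invariant holds for round $j+1$. ∎

**Proof of Theorem 1.** By Lemma 3 it suffices to treat Rank-Cut.

Give the initial guess the budget $2k$. Give each of the five guesses of round $j$ the budget $\lceil\gamma(j+1)\rho_j\rceil$, where $\gamma$ is an absolute constant large enough for Lemma 10. The budgets sum to
$$O\Big(k+k\sum_{j\ge0}(j+1)(3/4)^j\Big)=O(k).$$

(a) Fill all tables with independent uniform bits. Given that the earlier guesses obeyed their prescriptions, a guess with budget $b$ obeys its own with probability at least $2^{-b}$. So one run on a yes-instance succeeds with probability $2^{-O(k)}$. Repeat it $2^{O(k)}$ times.

(b) Pad all tables to a common size $N=k^{O(1)}n$. At a guess with budget $b$, branch over a universal set for $N$ and $b$. Whatever the earlier guesses were, some branch obeys the current prescription. So on a yes-instance some complete branch returns a solution.

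There are $O(\log k)$ guesses, so the number of complete branches is at most
$$2^{O(k)}\cdot2^{O(\log^3k)}\cdot(\log N)^{O(\log k)} .$$
Since $k\le n$, we have
$$(\log N)^{O(\log k)}\le2^{O(\log^2k+(\log\log N)^2)}\le 2^{O(k)}n^{o(1)} .$$
Each branch takes time $k^{O(1)}(n+m)$, and the universal sets can be constructed within the stated total time. ∎

## 6. No polynomial kernel

We first show that Rank-Cut is NP-hard on bipartite graphs with just two terminals. We then arrange many such instances in an odd ring, which must be cut in at least one of them.

In Max-Cut we are given a graph $\Gamma$ with $\mu$ edges and an integer $0\le\ell\le\mu$, and ask whether some cut has at least $\ell$ edges. This problem is NP-hard [GJS76].

**Lemma 11.** Given $(\Gamma,\ell)$, put $k=8\mu-\ell$. In polynomial time we can construct a bipartite graph $Q$, with vertices $s,t$ on opposite sides of its bipartition, such that $(\Gamma,\ell)$ is a yes-instance of Max-Cut if and only if the Rank-Cut instance $(Q,\{s\},\{t\},k)$ has a solution.

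*Proof.* Start with the vertex set $V(\Gamma)\cup\{s,t\}$ and no edges. For each edge $uv$ of $\Gamma$, add two new disjoint 6-cycles, one for each ordered pair $(u,v)$ and $(v,u)$. Fix a proper 2-colouring of this graph in which $s$ and $t$ have different colours.

To *tie* two vertices means to join them by $k+1$ new internally disjoint paths. The paths have length 2 if the two vertices have the same colour, and length 3 otherwise. This keeps the graph bipartite.

For each ordered pair $(u,v)$ as above, tie the vertices of its 6-cycle, in cyclic order, to
$$s,\ t,\ u,\ t,\ s,\ v .$$
The resulting graph is $Q$.

A cut that separates two tied vertices contains an edge from each of their $k+1$ paths. Choosing one such edge per path gives a forest, because each chosen edge has an end that no other chosen edge has. So every solution keeps tied vertices together.

Let $A$ contain $s$, avoid $t$, and keep tied vertices together. On the 6-cycle of $(u,v)$, two edges are always cut. Two more are cut exactly when $u\in A$, and the last two exactly when $v\notin A$. This gives the following ranks.

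| Position of $u,v$ | Cut edges on the cycle | Rank |
|---|---|---|
| both in $A$, or neither in $A$ | 4 | 4 |
| $u\in A$, $v\notin A$ | 6 | 5 |
| $u\notin A$, $v\in A$ | 2 | 2 |

The two cycles of an edge $uv$ thus contribute 7 if $A$ separates $u$ and $v$, and 8 otherwise. The cycles are vertex-disjoint, so
$$\operatorname{rk}(\delta_Q(A))\ge8\mu-|\delta_\Gamma(A\cap V(\Gamma))| .$$
Equality holds when every tie path lies entirely on the side of its ends. Every subset of $V(\Gamma)$ extends to such a set $A$. The lemma follows. ∎

We use the OR-cross-composition theorem of Bodlaender, Jansen and Kratsch [BJK14], in the following form. Suppose the instances of an NP-hard problem are grouped by a polynomial-time equivalence relation that has polynomially many classes among instances of size at most any given bound. Suppose also that any list of equivalent instances can be mapped, in time polynomial in their total size, to one instance of a parameterized problem such that

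- the output is a yes-instance if and only if some input is, and
- its parameter is polynomially bounded in the size of the largest input.

Then the parameterized problem has no polynomial kernel or compression unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$.

**Proof of Theorem 2.** Call two Max-Cut instances equivalent if they have the same $\mu$ and $\ell$. Malformed inputs form one further class, which we map to a fixed no-instance.

Take $p$ equivalent instances. By repeating one of them, assume that $p$ is odd and $p\ge3$. Lemma 11 gives graphs $Q_1,\dots,Q_p$ with terminals $s_i,t_i$ and a common parameter $k=8\mu-\ell$. Let $c_i$ be a proper 2-colouring of $Q_i$ with $c_i(s_i)=0$ and $c_i(t_i)=1$.

Form $G$ by identifying $t_i$ with $s_{i+1}$ for all $i$, with indices modulo $p$. Deleting $s_1$ leaves a chain of bipartite graphs glued at single vertices, which is bipartite.

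We show that $G$ has a colouring of cost at most $k$ if and only if some $(Q_i,\{s_i\},\{t_i\},k)$ has a solution.

Suppose $c$ has cost at most $k$. Since $p$ is odd, $c(s_i)=c(t_i)$ for some $i$. Exchanging the colours if necessary, assume both values are 0. Let
$$A=\{v\in V(Q_i):c(v)=c_i(v)\}.$$
Then $s_i\in A$ and $t_i\notin A$. The edges of $\delta_{Q_i}(A)$ are exactly the edges of $Q_i$ that are monochromatic under $c$, so their rank is at most $k$.

Conversely, let $A$ be a solution for $Q_i$. Colour $Q_i$ by $c_i$ on $A$ and by $1\oplus c_i$ elsewhere. Its monochromatic edges are exactly $\delta_{Q_i}(A)$, and both $s_i$ and $t_i$ get colour 0.

Continue around the ring, colouring each other $Q_j$ properly by $c_j$ or $1\oplus c_j$. The terminal colour flips $p-1$ times, an even number, so the colouring closes up consistently. Its cost is at most $k$.

By Section 2.1 and Lemma 11, $(G,k)$ is a yes-instance of Bipartite Contraction if and only if one of the Max-Cut instances is. Since $k\le8\mu$, this is an OR-cross-composition. ∎

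Applied to three copies of a single instance, the same construction shows that a $2^{o(k)}n^{O(1)}$ algorithm for Bipartite Contraction would solve Max-Cut on $\mu$-edge graphs in time $2^{o(\mu)}$, up to a polynomial factor.
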